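# A short proof of the Nijholt–Rink transversality theorem for monoid symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nijholt and Rink determined which generalized kernels and center subspaces occur in generic $k$-parameter families of linear maps commuting with a monoid. We give a short, elementary proof of their full theorem, including the decomposition into conjugacy invariant embedded submanifolds and the uniqueness of the largest one. A single explicit chart, obtained by removing eigenspaces one at a time, treats kernels and center subspaces of real, complex and quaternionic type together.

## 1. Introduction

### The theorem

Let $\Sigma$ be any monoid. Representations are real and finite-dimensional, and $\operatorname{Hom}$ and $\operatorname{End}$ denote spaces of equivariant linear maps. If $I$ is indecomposable, Fitting's lemma says that each element of $\operatorname{End}(I)$ is invertible or nilpotent, and that the nilpotent elements form an ideal $N(I)$. By Frobenius' theorem, the division algebra $D_I=\operatorname{End}(I)/N(I)$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$ (see [6, §§13, 19]).

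Fix a representation $W$ and a subrepresentation $U$ with an invariant complement. Write
$$W\cong\bigoplus_\alpha W_\alpha^{\,n_\alpha},\qquad U\cong\bigoplus_\alpha W_\alpha^{\,m_\alpha},\qquad 0\le m_\alpha\le n_\alpha,$$
with the $W_\alpha$ indecomposable and pairwise non-isomorphic. Put $D_\alpha=D_{W_\alpha}$ and
$$K_U=\sum_\alpha m_\alpha\dim_{\mathbb R}D_\alpha,\qquad C_U=\sum_{D_\alpha=\mathbb R}\lceil m_\alpha/2\rceil+\sum_{D_\alpha\ne\mathbb R}m_\alpha .$$
Let $\operatorname{Nil}(U)$, respectively $\operatorname{Cen}(U)$, be the set of $x\in\operatorname{End}(W)$ whose generalized kernel, respectively center subspace, is isomorphic to $U$. These subspaces always have invariant complements, so the assumption on $U$ loses nothing.

**Theorem** (Nijholt–Rink [8, Theorems 1.1 and 3.2]). *Let $(X,c)$ be $(\operatorname{Nil}(U),K_U)$ or $(\operatorname{Cen}(U),C_U)$. Let $\Omega\subset\mathbb R^k$ be open and non-empty, and give $C^\infty(\Omega,\operatorname{End}(W))$ the weak or the strong topology.*

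**(a)** *$X$ is a finite disjoint union of non-empty embedded submanifolds of $\operatorname{End}(W)$, each invariant under conjugation by the invertible elements of $\operatorname{End}(W)$. Exactly one has codimension $c$, and the others have larger codimension.*

**(b)** *If $k<c$, the set of $f$ with $f(\Omega)\cap X=\emptyset$ is residual, and hence dense.*

**(c)** *If $k\ge c$, the set of $f$ with $f(\Omega)\cap X\neq\emptyset$ contains a non-empty open set.*

As in [8], submanifolds need not be connected.

### Previous work

For compact groups, the one-parameter results are classical [3]. Rink and Sanders [9] treated one-parameter steady-state bifurcations for semigroups when all $n_\alpha=1$. Schwenker [10] removed that restriction with a proof simpler than that of [8]. His argument places $\operatorname{Nil}(U)$ inside larger manifolds. It does not give the sharp codimension $K_U$ in general, and it does not treat center subspaces.

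To my knowledge, the only previous proof of the full theorem is the original one. It reduces to $U=W$ by a local block diagonalization and then passes to matrix algebras through three algebraic reductions. It uses algebraic geometry to show that complex conjugacy classes are embedded. Finally, it proves six separate statements, for two spectral conditions over $\mathbb C$, $\mathbb R$ and $\mathbb H$, using Jordan forms, slices and descent from $\mathbb C$.

### What is new

The contribution is a simpler proof, with two main steps.

1. One functorial argument reduces the problem, for arbitrary $U$, directly to matrices (Section 2).
2. One chart with an explicit inverse shows that every piece is embedded and gives its codimension (Section 3). It replaces the reduction to $U=W$, the algebraic geometry and all six Jordan form arguments.

Beyond linear algebra and calculus, part (a) uses only the facts of Fitting and Frobenius needed to state it. Part (b) then follows from Thom's transversality theorem, as in [8], and part (c) from Brouwer's fixed point theorem.

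Several ingredients are borrowed. The idea of passing to matrices over $\mathbb R,\mathbb C,\mathbb H$ is in [8, 10], and the functor in Section 2 is standard in Krull–Schmidt theory. Stratifying matrices by Jordan type goes back to Arnold [1]. Removing kernels successively is Kublanovskaya's staircase algorithm [5], which Demmel and Edelman [2] used to count dimensions of complex conjugacy classes.

### Conventions

Throughout, $Z=\{0\}$ in the case of $\operatorname{Nil}$, and $Z=i\mathbb R$ in the case of $\operatorname{Cen}$. For a real linear operator $x$, let $G(x)$ be its real generalized eigenspace for the eigenvalues in $Z$.

For $D\in\{\mathbb R,\mathbb C,\mathbb H\}$, the space $D^n$ is a right $D$-vector space on which $M_n(D)$ acts from the left. *Eigenvalues and characteristic polynomials always refer to the underlying real linear operator.* Dimensions and codimensions of manifolds are real. For $0\le m\le n$, put
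$$X(D,n,m)=\{x\in M_n(D):\dim_DG(x)=m\}.$$

A map on an arbitrary subset of a Euclidean space is *smooth* if it locally extends to a smooth map on an open set. A subset is an embedded submanifold exactly when it is locally diffeomorphic, in this sense, to a manifold [7, §1].

## 2. Reduction to matrices

**Lemma 1.** *There is a surjective homomorphism of unital real algebras $\pi:\operatorname{End}(W)\to\prod_\alpha M_{n_\alpha}(D_\alpha)$ such that*
$$X=\pi^{-1}\Big(\prod_\alpha X(D_\alpha,n_\alpha,m_\alpha)\Big).$$

*Proof.* For an indecomposable $I$ and any representation $Y$, set
$$V_I(Y)=\operatorname{Hom}(I,Y)\big/\{f: gf\in N(I)\text{ for all }g\in\operatorname{Hom}(Y,I)\}.$$
Since $N(I)$ is an ideal, this is a right $D_I$-vector space. Morphisms $Y\to Y'$ act by composition. Thus $V_I$ is an $\mathbb R$-linear functor, and so it preserves direct sums.

Clearly $V_I(I)=D_I$. If $Y$ is indecomposable and $Y\not\cong I$, then $V_I(Y)=0$. Indeed, an invertible $gf$ would give $Y=\operatorname{im}f\oplus\ker g$ and make $f$ an isomorphism. So $\dim_{D_I}V_I(Y)$ counts the copies of $I$ in any decomposition of a representation $Y$ into indecomposables. In particular, writing $V_\alpha=V_{W_\alpha}$, a direct summand $Y$ of $W$ is isomorphic to $U$ exactly when $\dim_{D_\alpha}V_\alpha(Y)=m_\alpha$ for all $\alpha$.

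Let $\pi_\alpha(x)$ be the map induced by $x$ on $V_\alpha(W)=D_\alpha^{n_\alpha}$. Concretely, take the diagonal block of $x$ on $W_\alpha^{n_\alpha}$ and reduce its entries modulo $N(W_\alpha)$. Then $\pi=(\pi_\alpha)$ is a surjective homomorphism.

Given $x$, split $W=G(x)\oplus Y'$ according to whether the eigenvalues lie in $Z$. The summands are $\ker p(x)$ and $\ker q(x)$, where the real polynomial $p$ has all its roots in $Z$ and the real polynomial $q$ has none there. Hence they are subrepresentations, and
$$V_\alpha(W)=V_\alpha(G(x))\oplus V_\alpha(Y').$$
By functoriality, $p(\pi_\alpha x)$ kills the first summand and $q(\pi_\alpha x)$ kills the second. Therefore $G(\pi_\alpha x)=V_\alpha(G(x))$, and the lemma follows. ∎

## 3. The matrix problem

Fix $D,n,m$ and put $V=D^n$. Let $d=\dim_{\mathbb R}D$. Let $\delta=2$ if $D=\mathbb R$, and $\delta=1$ otherwise.

### 3.1. Square roots of $-1$

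**Lemma 2.** *Let $s\ge1$, let $J\in M_s(D)$ satisfy $J^2=-1$, and let $\kappa$ be the real dimension of its centralizer in $M_s(D)$.*

1. *Near $J$, the square roots of $-1$ form a submanifold of codimension $\kappa$, and they are all conjugate to $J$.*
2. *The number $\delta$ divides $s$, and $\kappa-1\ge s/\delta$, with equality exactly when $s=\delta$.*

*Proof.* (1) Use the chart $v\mapsto e^vJ$ of $M_s(D)$, with $v$ small. We have $(e^vJ)^2=-e^ve^{JvJ^{-1}}$, which equals $-1$ exactly when $JvJ^{-1}=-v$. This is the $(-1)$-eigenspace of a linear involution whose $(+1)$-eigenspace is the centralizer, so it has codimension $\kappa$. For such $v$ we have $e^vJ=e^{v/2}Je^{-v/2}$.

(2) If $D=\mathbb R$, then $J$ makes $\mathbb R^s$ a complex vector space. So $J$ is conjugate to a direct sum of copies of $J_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. If $D\ne\mathbb R$, put $J_0=i$. The vectors $w=u\mp(Ju)i$, for $u\in D^s$, span $D^s$ and satisfy $Jw=\pm wi$, so we can choose a basis among them.

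In all cases, $J$ is conjugate to a direct sum of $s/\delta$ blocks $\pm J_0$. Each block has a two-dimensional centralizer in $M_\delta(D)$. Hence $\kappa\ge 2s/\delta$, and $\kappa=2$ if $s=\delta$. This gives the claim. ∎

### 3.2. The staircase

Put $p_0(z)=z$, and $p_\omega(z)=z^2+\omega^2$ for $\omega>0$. Given $x\in M_n(D)$, construct $x$-invariant $D$-subspaces
$$0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_r$$
as follows. If $x$ has no eigenvalue in $Z$ on $V/F_{j-1}$, stop. Otherwise let $i\omega_j\in Z$ be such an eigenvalue with $\omega_j\ge0$ as small as possible, and set
$$F_j=\{v: p_{\omega_j}(x)v\in F_{j-1}\}=\ker\,(p_{\omega_1}\cdots p_{\omega_j})(x).\tag{1}$$
Then $0\le\omega_1\le\dots\le\omega_r$ and $F_r=G(x)$. We call the $\omega_j$ the *frequencies* of $x$.

The *type* of $x$ consists of the following data:

- the dimensions $s_j=\dim_DF_j/F_{j-1}$;
- the real dimensions $\kappa_j$ of the centralizers, in $M_{s_j}(D)$, of the maps induced by $x$ on $F_j/F_{j-1}$;
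- the pattern of equalities and strict inequalities in $0\le\omega_1\le\dots\le\omega_r$.

There are finitely many types, and conjugate matrices have the same type. The set $X(D,n,m)$ consists of the matrices whose type has $\sum s_j=m$.

**Proposition 3.** *Let $S\neq\emptyset$ be the set of all matrices of a given type, and let $\ell$ be their number of distinct positive frequencies. Then $S$ is an embedded submanifold of $M_n(D)$, and*
$$\operatorname{codim}S=\kappa_1+\dots+\kappa_r-\ell.\tag{2}$$

*Proof.* Fix $x\in S$. After a conjugation, $F_j(x)$ is the span $E_j$ of the first $s_1+\dots+s_j$ basis vectors. Divide matrices into blocks of sizes $s_1,\dots,s_r,n-\sum s_j$. Let $\Lambda\subset\mathbb R^r$ be the set of vectors $\omega$ with the given pattern. It is an open cone in a subspace of dimension $\ell$. Define

- $L$, the set of block lower triangular matrices with identity diagonal blocks;
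- $T$, the set of block upper triangular matrices $t$ such that, for some $\omega\in\Lambda$, we have $p_{\omega_j}(t_{jj})=0$ for all $j\le r$.

Note that $x\in T$. The condition on $t_{jj}$ says that $t_{jj}=0$ if $\omega_j=0$, and that $t_{jj}=\omega_jJ_j$ with $J_j^2=-1$ otherwise. In the first case $\kappa_j=ds_j^2$ is the dimension of the whole block. In the second, $\omega_j$ and $J_j$ depend smoothly on $t$, because $t_{jj}^2=-\omega_j^2$.

So $T$ is parametrized diffeomorphically by $\omega$, the $J_j$ and the unconstrained blocks. By Lemma 2(1), near $x$ it is a submanifold of codimension $\sum\kappa_j-\ell$ in the space of block upper triangular matrices. That space and $L$ have complementary dimensions in $M_n(D)$. It therefore suffices to show that
$$\Phi(g,t)=gtg^{-1}$$
is a diffeomorphism from a neighborhood of $(1,x)$ in $L\times T$ onto a neighborhood of $x$ in $S$.

*Step 1: each $t\in T$ near $x$ lies in $S$ and has $F_j(t)=E_j$.* Let $\omega\in\Lambda$ be the vector belonging to $t$. Since $p_{\omega_j}(t)E_j\subset E_{j-1}$, the kernel of $(p_{\omega_1}\cdots p_{\omega_j})(t)$ contains $E_j$. It equals $E_j$ at $t=x$, and hence also nearby, because rank cannot drop under small perturbations.

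Since $Z$ is closed, the last diagonal block of $t$ still has no eigenvalue in $Z$. So the eigenvalues in $Z$ of $t$ on $V/E_{j-1}$ are exactly $\pm i\omega_j,\dots,\pm i\omega_r$. By induction, construction (1) applied to $t$ returns the frequencies $\omega_j$ and the spaces $E_j$, and then stops. The $\kappa_j$ are unchanged by Lemma 2(1). Thus $t\in S$.

*Step 2: the frequencies are smooth functions on $S$.* Eigenvalues vary continuously, and those outside $Z$ stay outside under small perturbations. Every $y\in S$ has the same number of eigenvalues in $Z$, counted with multiplicity. Hence the multiset of these eigenvalues is continuous on $S$. Their absolute values, in increasing order, are the $\omega_j(y)$, each repeated $ds_j$ times. So each $\omega_j$ is continuous on $S$.

Let $\chi_y$ be the characteristic polynomial of $y$. The quotient $F_j/F_{j-1}$ contributes the factor $z^{ds_j}$ or $(z^2+\omega_j^2)^{ds_j/2}$ to it. So the multiplicity $\mu$ of the root $i\omega_j(y)$ depends only on the type, and $i\omega_j(y)$ is a simple root of the derivative $\chi_y^{(\mu-1)}$. By the implicit function theorem, for all $y\in M_n(D)$ near $x$ this derivative has a unique root near $i\omega_j(x)$, and that root is smooth in $y$. By continuity, it equals $i\omega_j(y)$ for $y\in S$ near $x$.

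*Step 3: the inverse of $\Phi$.* For $y\in S$ near $x$, write
$$(p_{\omega_1(y)}\cdots p_{\omega_j(y)})(y)=(a\mid b),$$
where $a$ consists of the first $s_1+\dots+s_j$ columns. By Step 2, $a$ and $b$ are smooth in $y$. The matrix $b$ is injective at $x$, and hence nearby. The kernel $F_j(y)$ is therefore contained in the graph over $E_j$ of
$$\gamma_j(y)=-(b^*b)^{-1}b^*a,$$
where $b^*$ is the conjugate transpose. The two spaces have the same dimension, so they are equal.

Consequently there is exactly one $g(y)\in L$ with $g(y)E_j=F_j(y)$ for all $j$. Its $j$-th block column, for $j\le r$, must be the $j$-th block column of $\binom{1}{\gamma_j(y)}$, and this choice works because the $F_j(y)$ are nested. In particular, $g(y)$ is smooth in $y$ and $g(x)=1$. By (1), $g(y)^{-1}yg(y)\in T$. We obtain a smooth map
$$\Psi(y)=\big(g(y),\,g(y)^{-1}yg(y)\big)$$
from a neighborhood of $x$ in $S$ to $L\times T$, with $\Psi(x)=(1,x)$ and $\Phi\Psi=\mathrm{id}$.

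Conversely, for $(g,t)$ near $(1,x)$, Step 1 shows that $gtg^{-1}$ lies in $S$ and has the flag $(gE_j)$. Uniqueness gives $\Psi\Phi(g,t)=(g,t)$. ∎

### 3.3. The smallest codimension

**Proposition 4.** *Among the types occurring in $X(D,n,m)$, exactly one has the smallest codimension. This codimension is $dm$ if $Z=\{0\}$, and $\lceil m/\delta\rceil$ if $Z=i\mathbb R$.*

*Proof.* Put $m_0=\sum_{\omega_j=0}s_j$. By (2) and Lemma 2(2),
$$\operatorname{codim}S\ \ge\ \sum_{\omega_j=0}ds_j^2+\sum_{\omega_j>0}(\kappa_j-1)\ \ge\ dm_0+\frac{m-m_0}{\delta},\tag{3}$$
and $q=(m-m_0)/\delta$ is an integer. Equality holds throughout exactly when the positive frequencies are distinct, $s_j=1$ whenever $\omega_j=0$, and $s_j=\delta$ whenever $\omega_j>0$.

Given $m_0$, these conditions determine the type, since they force $\kappa_j=d$ and $\kappa_j=2$ respectively. This type is realized by
$$N\oplus J_0\oplus2J_0\oplus\dots\oplus qJ_0\oplus 1_{n-m},$$
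where $N$ is the nilpotent shift matrix of size $m_0$ and $J_0$ is as in the proof of Lemma 2. It remains to minimize the right side of (3) over $m_0$.

- If $Z=\{0\}$, then $m_0=m$ and the value is $dm$.
- If $Z=i\mathbb R$, then $m_0$ can be any integer in $[0,m]$ congruent to $m$ modulo $\delta$. The right side of (3) is strictly increasing in $m_0$, because $d>1/\delta$. So the unique minimum is at $m_0=1$ if $D=\mathbb R$ and $m$ is odd, and at $m_0=0$ otherwise. Its value is $\lceil m/\delta\rceil$. ∎

## 4. Proof of the theorem

**(a)** By Lemma 1, $X$ is the finite disjoint union of the sets $\pi^{-1}(\prod_\alpha S_\alpha)$, where $S_\alpha$ runs over the non-empty type classes in $X(D_\alpha,n_\alpha,m_\alpha)$. Since $\pi$ is a linear surjection, Proposition 3 shows that each of these sets is a non-empty embedded submanifold of codimension $\sum_\alpha\operatorname{codim}S_\alpha$. Since $\pi$ is a unital homomorphism, each is conjugacy invariant. By Proposition 4, exactly one has the smallest codimension, which is $K_U$ for $Z=\{0\}$ and $C_U$ for $Z=i\mathbb R$.

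**(b)** Thom's theorem says that the smooth maps transverse to a given submanifold form a residual set, in both the weak and the strong topology [4, Ch. 3, Theorem 2.1]. Residual sets are dense in both topologies [4, Ch. 2, §4]. Intersect these residual sets over the finitely many submanifolds in (a). Each submanifold has codimension greater than $k$, so a map from $\Omega$ that is transverse to it misses it.

**(c)** Choose a point $x$ in the submanifold of codimension $c$. There are an open neighborhood $O$ of $x$ in $\operatorname{End}(W)$ and a submersion $h:O\to\mathbb R^c$ with $h(x)=0$ and $h^{-1}(0)\subset X$. Translate $\Omega$ so that it contains $0$, and regard $\mathbb R^c$ as a subspace of $\mathbb R^k$. Choose a linear map $A:\mathbb R^k\to\operatorname{End}(W)$ such that $Dh(x)\circ A$ is the identity on $\mathbb R^c$.

Then $h(x+A\lambda)=\lambda+o(|\lambda|)$ for $\lambda\in\mathbb R^c$. So on a closed ball $B\subset\mathbb R^c\cap\Omega$ about $0$ of small radius $\varepsilon$, the map $f(\lambda)=x+A\lambda$ satisfies
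$$f(B)\subset O,\qquad |\lambda-h(f(\lambda))|<\varepsilon\quad\text{for all }\lambda\in B.\tag{4}$$
Since $B$ is compact, the smooth maps satisfying (4) form a non-empty open set in the weak topology, and hence also in the strong one. For any such $f$, the map $\lambda\mapsto\lambda-h(f(\lambda))$ sends $B$ into itself. By Brouwer's theorem it has a fixed point $\lambda$. Then $h(f(\lambda))=0$, so $f(\lambda)\in X$. ∎
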